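# The sharp Hessian integrability exponent for parabolic supersolutions in the plane

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the optimal exponent in the parabolic $W^{2,\varepsilon}$ estimate for viscosity supersolutions in one and two space dimensions, for every ellipticity ratio $K=\Lambda/\lambda>1$, and we prove the weak-type estimate at that exponent. On the line it equals $2/(1+\sqrt K)$. In the plane it equals the Armstrong–Silvestre–Smart value $2/(K+1)$ exactly when $K\le K_0\approx 69.1$. Beyond $K_0$ it is a smaller, explicit algebraic function of $K$, asymptotic to $24K^{-4/3}$.

## 1. Introduction

The $W^{2,\varepsilon}$ estimate controls second derivatives in non-divergence equations without any regularity of the coefficients. It is due to Lin [Li] and Caffarelli [Caf] in the elliptic case and to L. Wang [W] in the parabolic case. Its exponent enters the partial regularity theorems of Armstrong, Silvestre and Smart [ASS] and of Daniel [D].

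The elliptic exponent has been studied closely. It is at most $2/(K+1)$ by an example in [ASS], where this value was conjectured to be optimal. Le [Le] and Mooney [M] obtained lower bounds polynomial in $1/K$. Nascimento and Teixeira improved them in [NT1], and reached $1.629/(K+1)$ in the plane in [NT2]. Sharp elliptic exponents in low dimensions are the subject of [NT3], and we claim no novelty for stationary functions. To our knowledge, the exact parabolic exponent has not been determined before.

After a change of time scale we may take $\lambda=1$ and $\Lambda=K$. Let $Q_r=B_r\times(-r^2,0]\subset\mathbb R^{n+1}$, and consider viscosity solutions of
$$u_t-\mathcal M^-_{1,K}(D^2u)\ge0\quad\text{in }Q_1.\tag{1.1}$$
Let $\Theta_u(x,t)$ be the infimum of the $a>0$ for which some $p\in\mathbb R^n$ satisfies
$$u(x',s)\ge u(x,t)+p\cdot(x'-x)-a\big(\tfrac12|x'-x|^2+t-s\big)\quad\text{for all }(x',s)\in Q_1,\ s\le t .$$
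For $0<\varepsilon<1$ put
$$\kappa=\frac{1-\varepsilon}{3-\varepsilon},\qquad S=\sqrt{\frac{2}{\varepsilon(3-\varepsilon)}},\qquad 
\mathcal K(\varepsilon)=\frac{2-\varepsilon}{\varepsilon}-\frac1\kappa\left(S-\sqrt{\frac{2(S-1)}{\kappa}}\right)_+^{2}.\tag{1.2}$$

**Theorem 1.** *Let $K>1$. If $n=1$, let $\varepsilon=2/(1+\sqrt K)$. If $n=2$, let $\varepsilon$ be the unique solution in $(0,1)$ of $\mathcal K(\varepsilon)=K$.*

*(i) There is $C=C(K)$ such that every $u\in C(\overline Q_1)$ satisfying (1.1) obeys*
$$|\{\Theta_u>a\}\cap Q_{1/2}|\le C\,\|u\|_{L^\infty(Q_1)}^{\varepsilon}\,a^{-\varepsilon}\qquad\text{for all }a>0 .\tag{1.3}$$

*(ii) There are $\gamma>0$ and $u\in C(\overline Q_1)$ satisfying (1.1) with the following property. For every integer $k\ge1$, there is an open subset of $Q_{1/2}$ of measure at least $\gamma k^{-\varepsilon}$ on which $u$ is smooth, $\Theta_u\ge k$ and $|D^2u|\ge\gamma k$.*

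*Hence $\Theta_u\in L^q(Q_{1/2})$ for all supersolutions if and only if $q<\varepsilon$.*

In the plane the exponent has a transition. Let $\varepsilon_0\approx0.0285$ be the root in $(0,1)$ of
$$\varepsilon(3-\varepsilon)(5-5\varepsilon+\varepsilon^2)^2=2,\tag{1.4}$$
and let $K_0=2/\varepsilon_0-1\approx69.1$. The last term in (1.2) vanishes exactly when $\varepsilon\ge\varepsilon_0$. Thus
$$\varepsilon=\frac2{K+1}\ \text{ for }K\le K_0,\qquad \varepsilon<\frac2{K+1}\ \text{ for }K>K_0,\qquad \varepsilon\sim24K^{-4/3}\ \text{ as }K\to\infty .$$
In dimensions $n\ge3$ we obtain only a lower bound (Remark 4), and the exact exponent remains open.

The proof uses the sliding paraboloids of Cabré [Cab] and Savin [Sa], adapted to parabolic equations in [Y], together with the Jacobian of Krylov [Kr] and Tso [T]. As in [M] there is no covering argument, and as in [NT2] we optimize over the eigenvalues that the equation allows. We do so, however, only after integrating the Jacobian over all openings. Such an integration also appears in work of Colbrook and Sadeghi [CS] on harmonic measure, and the truncated determinant goes back to Šverák [Sv].

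The parabolic problem has one more parameter, the ratio $c$ between the time slope of a paraboloid and its opening. The transition occurs when the best $c$ meets a second constraint. The examples come from staircase laminates, in the sense of Faraco [F] and Astala–Faraco–Székelyhidi [AFS], supported on the cases of equality. For $K>K_0$ two different cases of equality must be used together.

## 2. Preliminaries

If $M$ has eigenvalues $e_i$, then $\mathcal M^-_{1,K}(M)=\sum e_i^+-K\sum e_i^-$. We use standard facts on viscosity solutions and semiconcave functions; see [CIL].

Fix $c\ge1$. At a point where $v$ is twice differentiable, let $X(v)=(\xi_0,\dots,\xi_n)$, where $\xi_0=-v_t/c$ and $\xi_1,\dots,\xi_n$ are the eigenvalues of $D^2v$. Inequality (1.1) says that $X(v)$ lies in the cone
$$\mathcal A_c=\Big\{\xi\in\mathbb R^{n+1}:\ c\xi_0+\sum_{i\ge1}\xi_i^+-K\sum_{i\ge1}\xi_i^-\le0\Big\}.$$
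Decreasing a coordinate preserves membership in $\mathcal A_c$. Every nonzero element of $\mathcal A_c$ has a negative coordinate.

For $\xi\in\mathcal A_c$, $a>0$ and $0<\varepsilon<1$, define
$$J_a(\xi)=\prod_{i=0}^n\Big(1+\frac{\xi_i}a\Big)_+,\qquad \Phi(\xi)=\int_0^\infty\big(1-J_a(\xi)\big)\,a^{\varepsilon-1}\,da .$$
The function $\Phi$ is symmetric and homogeneous of degree $\varepsilon$. If some coordinate of $\xi$ equals $-r<0$, then
$$\Phi(\xi)=\frac{r^\varepsilon}\varepsilon+\int_r^\infty\big(1-J_a(\xi)\big)\,a^{\varepsilon-1}\,da .\tag{2.1}$$
In particular, $\Phi$ is then affine in each of the other coordinates on $[-r,\infty)$.

**Lemma 1.** *If $\xi\in\mathcal A_c$ and $\Phi(\xi)\ge0$, then $\int_0^A(1-J_a(\xi))\,a^{\varepsilon-1}da\ge0$ for every $A>0$.*

*Proof.* The function $s\mapsto\prod(1+s\xi_i)_+$ is log-concave on $[0,\infty)$ and equals $1$ at $s=0$. So the set where it is at least $1$ is an interval containing $0$. Consequently $1-J_a(\xi)$ changes sign at most once as $a$ increases, from positive to negative. As a function of $A$, the integral therefore rises from $0$ and afterwards can only decrease to its limit $\Phi(\xi)\ge0$. ∎

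## 3. A parabolic measure estimate

In this section $n$ is arbitrary. Fix $0<\eta<1$ and put $D=B_2\times(-2,-\eta)$. Let $E_a(v)$ be the set of $(x,t)\in D$ for which some $p$ satisfies
$$v(x',s)\ge v(x,t)+p\cdot(x'-x)-\tfrac a2|x'-x|^2-ca(t-s)\quad\text{on }\overline B_3\times[-2,t].\tag{3.1}$$
These sets increase with $a$.

**Lemma 2.** *Let $v$ be semiconcave in $(x,t)$ near $\overline B_3\times[-2,-\eta]$. Assume that $|v|\le L$, and that $v$ is locally $L$-Lipschitz in $x$ on $\{1\le|x|\le3\}$. Then, for $a\ge16L$,*
$$\int_{E_a(v)}J_a(X(v))\,dx\,dt\ge|D|-\frac{C(n,L)}a .$$

*Proof.* For $|y|<2-3L/a$, set
$$w(y,t)=\min_{x\in\overline B_3}\big(v(x,t)+\tfrac a2|x-y|^2\big),\qquad \sigma(y,t)=t-\frac{w(y,t)}{ca}.$$
Both functions are Lipschitz, and $|w|\le L$.

Every minimizer $x$ lies in $B_2$. Indeed, $\frac a2|x-y|^2\le v(y,t)-v(x,t)\le2L$, so $|x-y|\le\frac12$. If $|x|\ge2$, the Lipschitz assumption improves this to $|x-y|\le2L/a$, which is impossible.

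Let $R$ be the set of $(y,t)$, with $-2<t<-\eta$, such that $\sigma(y,s)\le\sigma(y,t)$ for all $s\in[-2,t]$. Almost everywhere, the running maximum of $\sigma(y,\cdot)$ has derivative $\sigma_t$ on $R$ and $0$ off $R$. Hence
$$\int_R\sigma_t\,dy\,dt\ge|B_{2-3L/a}|\Big(2-\eta-\frac{2L}{ca}\Big)\ge|D|-\frac Ca .\tag{3.2}$$

Take $(y,t)\in R$ and a corresponding minimizer $x$. For $s\le t$,
$$v(x',s)\ge w(y,s)-\tfrac a2|x'-y|^2\ge w(y,t)-ca(t-s)-\tfrac a2|x'-y|^2 .$$
This is (3.1) with $p=a(y-x)$. So $(x,t)\in E_a(v)$, and $y=x+Dv(x,t)/a$.

On a time slice of $E_a(v)$, the function $v(\cdot,t)$ is touched from both sides by paraboloids of bounded opening. The map $x\mapsto x+Dv/a$ is therefore Lipschitz on that slice, and sends null sets to null sets. It follows that, for almost every $(y,t)\in R$, the function $w$ is differentiable at $(y,t)$ and $v$ is twice differentiable at $(x,t)$. Since $v(x,\cdot)-w(y,\cdot)$ has a minimum at $t$, we get $w_t(y,t)=v_t(x,t)$.

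Almost everywhere on $E_a(v)$ we have $v_t\le ca$ and $D^2v\ge-aI$. The area formula on each slice now gives
$$\int_R\sigma_t\,dy\,dt\le\int_{E_a(v)}\Big(1-\frac{v_t}{ca}\Big)\det\Big(I+\frac{D^2v}a\Big)dx\,dt=\int_{E_a(v)}J_a(X(v)).$$
Together with (3.2), this proves the lemma. ∎

**Proposition 3.** *Let $0<\varepsilon<1$ and $c\ge1$. If $\Phi\ge0$ on $\mathcal A_c$, then (1.3) holds with $C=C(n,c,\varepsilon)$.*

*Proof.* We may assume $|u|\le1$. The polynomial $P=6-8(|x|^2-t)$ is a supersolution. It exceeds $2$ on $Q_{1/2}$ and is less than $-1$ near the parabolic boundary of $Q_1$. Put $v=\min(u,P)$ in $Q_1$, and $v=P$ elsewhere in $\mathbb R^n\times(-\infty,0]$. Then $v$ is a continuous supersolution, $v\le u$ in $Q_1$, and $v=u$ in $Q_{1/2}$.

Let $v_\delta$ be the inf-convolution of $v$ in $(x,t)$ over $\overline B_4\times[-3,0]$. For fixed $\eta$ and small $\delta$, it satisfies the assumptions of Lemma 2 with an absolute constant $L$. Moreover $X(v_\delta)\in\mathcal A_c$ almost everywhere in $D$.

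Write $E_a=E_a(v_\delta)$ and $J_a=J_a(X(v_\delta))$. Using $J_a\ge0$ for $a<16L$ and Lemma 2 otherwise, we find
$$\int_D\int_0^A\big(1-\mathbf 1_{E_a}J_a\big)\,a^{\varepsilon-1}\,da\,dx\,dt\le\frac{|D|(16L)^\varepsilon}\varepsilon+C\int_{16L}^\infty a^{\varepsilon-2}\,da\le C'.$$
By Lemma 1, the inner integral is nonnegative almost everywhere. Off $E_A$ it equals $A^\varepsilon/\varepsilon$. Therefore
$$|D\setminus E_A(v_\delta)|\le\varepsilon C'A^{-\varepsilon}.$$

Let $\delta\to0$ along a sequence. Suppose a point of $Q_{1/2}$ belongs to infinitely many of the sets $E_A(v_\delta)$. The slopes $p$ in (3.1) are then bounded, so (3.1) passes to the limit and gives $\Theta_u\le cA$ at that point. By Fatou's lemma,
$$|\{\Theta_u>cA\}\cap Q_{1/2}\cap D|\le\varepsilon C'A^{-\varepsilon}.$$
Finally let $\eta\to0$. ∎

**Remark 4.** Take $c=K^{n/(n+1)}$, and let $\xi\in\mathcal A_c$ have least coordinate $-1$. Distinguishing whether or not some spatial coordinate is negative, we get
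$$\prod(1+\xi_i^+)\le C_n\max(c^n,K^n/c)=C_nK^{n^2/(n+1)}.$$
By (2.1), $\Phi(\xi)\ge\frac1\varepsilon-\frac1{1-\varepsilon}\prod(1+\xi_i^+)$. So in every dimension (1.3) holds with $\varepsilon=\gamma_nK^{-n^2/(n+1)}$, for some $\gamma_n>0$.

## 4. Optimizing the time scale

We now choose $c$ and verify the hypothesis of Proposition 3. Put $\rho=(2-\varepsilon)/\varepsilon$, so that $S^2=1+\kappa\rho$. For $y,z\ge-1$, expanding the product in (2.1) gives
$$\Phi(-1,y,z)=\frac1{\varepsilon(1-\varepsilon)}-\frac{y+z}{(1-\varepsilon)(2-\varepsilon)}-\frac{yz}{(2-\varepsilon)(3-\varepsilon)} .$$
Equivalently,
$$\kappa(1-\varepsilon)(2-\varepsilon)\,\Phi(-1,y,z)=S^2-(1+\kappa y)(1+\kappa z).\tag{4.1}$$

**One space dimension.** Here $\rho=\sqrt K$, and we take $c=\rho$. By (4.1) with $z=0$, the value $\Phi(-1,y)$ has the sign of $\rho-y$. If one coordinate of $\xi\in\mathcal A_c$ equals $-1$, the other is at most $c$ or $K/c$, and both of these equal $\rho$. Hence $\Phi\ge0$ on $\mathcal A_c$, with equality at $(-1,\rho)$ and $(\rho,-1)$.

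**Two space dimensions.** Fix $\varepsilon\in(0,1)$ and set
$$c=\min\Big\{S^2,\frac{2(S-1)}\kappa\Big\},\qquad K=\frac{2S\sqrt c-c-1}\kappa=\rho-\frac{(S-\sqrt c)^2}\kappa=\mathcal K(\varepsilon).\tag{4.2}$$
Since $2(S-1)/\kappa=2\rho/(S+1)$, we have $c<S^2$ exactly when $S>5-5\varepsilon+\varepsilon^2$. This says that the left side of (1.4) is less than $2$.

That polynomial is log-concave on $(0,1]$, since all its roots are real. It vanishes at $0$, and equals $2$ with negative derivative at $1$. Hence (1.4) has a single root $\varepsilon_0$ in $(0,1)$, and substitution shows that $0.0285<\varepsilon_0<0.0286$. Using also $\kappa<1/3$, we obtain two regimes:
$$\begin{aligned}&\varepsilon\ge\varepsilon_0:&& c=S^2,\quad K=\rho;\\ &\varepsilon<\varepsilon_0:&& S>4.8,\quad 22<c<S^2,\quad K>3(c-1).\end{aligned}\tag{4.3}$$

In both regimes,
$$1+\frac{2\kappa K}c\le\frac1\varepsilon,\qquad (1-2\kappa)K\ge1+\kappa c .\tag{4.4}$$
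Indeed, suppose $\varepsilon\ge\varepsilon_0$. Then $\varepsilon(1+2\kappa K/c)=1-(1-\varepsilon)^3$. Also $(1-3\kappa)K=2(2-\varepsilon)/(3-\varepsilon)\ge1$. This gives $c=1+\kappa K\le K$, and then the second inequality. If instead $\varepsilon<\varepsilon_0$, then
$$1+\frac{2\kappa K}c<\frac{4S}{\sqrt c}<S^2\le\frac1\varepsilon,\qquad (1-2\kappa)K>c-1>1+\frac c3 .$$

**Lemma 5.** *With $c$ and $K$ as in (4.2), $\Phi\ge0$ on $\mathcal A_c$.*

*Proof.* Assume $\xi_1\le\xi_2$. If both are nonpositive, replace them by their mean. This preserves membership in $\mathcal A_c$ and does not decrease any $J_a$. After that, normalize the least coordinate to be $-1$. By (4.1), it suffices to show that $\Pi\le S^2$, where $\Pi$ is the product of the factors $1+\kappa\xi_i$ over the two remaining coordinates.

*Case 1: $\xi_1=\xi_2\le0$.* If $\xi_0=-1$, then $\Pi\le1$. Otherwise $\xi_1=\xi_2=-1$ and $\xi_0\le2K/c$. By (4.4),
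$$\Pi\le(1-\kappa)\Big(1+\frac{2\kappa K}c\Big)\le\frac{1-\kappa}\varepsilon=S^2 .$$

*Case 2: $\xi_1=-1$ and $\xi_2>0$.* Here $c\xi_0+\xi_2\le K$, so
$$c(1+\kappa\xi_0)+(1+\kappa\xi_2)\le\kappa K+c+1=2S\sqrt c .$$
The arithmetic–geometric mean inequality gives $\Pi\le S^2$.

*Case 3: $\xi_0=-1$ and $\xi_1\ge0$.* Here $\xi_1+\xi_2\le c$, so $\Pi\le(1+\kappa c/2)^2\le S^2$ by the choice of $c$.

*Case 4: $\xi_0=-1$, $\xi_1=-\beta\in(-1,0)$ and $\xi_2>0$.* Here $\xi_2\le c+K\beta$, so
$$\Pi\le(1-\kappa\beta)(1+\kappa c+\kappa K\beta).$$
The derivative of the right side in $\beta$ is $\kappa(K-1-\kappa c-2\kappa K\beta)$. By (4.4), it is nonnegative on $[0,1]$. The value at $\beta=1$ corresponds to the vector $(-1,-1,c+K)$, which is covered by Case 2. ∎

Together with Proposition 3, this proves (1.3) for $n=1$, and for $n=2$ whenever $K=\mathcal K(\varepsilon)$.

We record the cases of equality. If $\varepsilon\ge\varepsilon_0$, then $\Phi(0,-1,K)=0$. If $\varepsilon<\varepsilon_0$, define $b,b',y$ by
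$$1+\kappa b=S,\qquad 1+\kappa b'=S\sqrt c,\qquad 1+\kappa y=S/\sqrt c .$$
Then $0<b<b'$ and $y>0$. Also $2b=c$ and $cy+b'=K$. By (4.1),
$$(-1,b,b)\ \text{ and }\ (y,-1,b')\quad\text{belong to }\mathcal A_c\text{ and are zeros of }\Phi.\tag{4.5}$$

## 5. Extremal supersolutions

Keep the parameters of Section 4. A *splitting* of a vector $\xi$ in the coordinate $i$ replaces the mass at $\xi$ by masses at two vectors that differ from $\xi$ only in that coordinate, and preserves the mean. We build an infinite tree of splittings and then realize it by a supersolution. In the plane, we identify vectors that differ by an exchange of $\xi_1$ and $\xi_2$.

### 5.1. The staircase

Let $\mathcal Z$ be the set of nonzero $\xi\in\mathcal A_c$ with $\Phi(\xi)=0$. Define a finite set $\mathcal S\subset\mathcal A_c$ as follows:

- if $n=1$, then $\mathcal S=\{(-1,-1)\}$;
- if $n=2$ and $\varepsilon\ge\varepsilon_0$, then $\mathcal S=\{(0,-1,-1)\}$;
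- if $n=2$ and $\varepsilon<\varepsilon_0$, then $\mathcal S=\{O,P,Q\}$, where $O=(-1,-1,-1)$, $P=(y,-1,-1)$ and $Q=(-1,-1,b)$.

By (4.1), $\Phi>0$ on $\mathcal S$.

**Lemma 6.** *Let $\xi\in\mathcal S$ and $1<r\le2$. Finitely many splittings turn the unit mass at $\xi$ into a probability measure $\nu$ on $r\mathcal S\cup\mathcal Z$ such that $\nu(r\mathcal S)>0$ and*
$$\Big|\int\Phi\,d\nu-\Phi(\xi)\Big|\le C(r-1)^3 .$$
*Every point of $\mathcal Z$ that occurs has least coordinate at most $-1$ and a spatial coordinate of size at least $\gamma_0=\gamma_0(K)>0$.*

*Proof.* In the first two cases, split $\xi_1=-1$ into the values $\rho$ and $-r$. The upper branch lies in $\mathcal Z$. On the lower branch, split the other coordinate that equals $-1$ into $r\rho$ and $-r$. The two outcomes lie in $\mathcal Z$ and $r\mathcal S$, respectively.

In the third case, proceed in three steps.

1. Split $\xi_1=-1$ into $-r$ and $\tau$, where $\tau=b'$ if $\xi=P$, and $\tau=b$ otherwise. For $\xi=P$ and $\xi=Q$, the upper branch is one of the zeros (4.5). For $\xi=O$ the upper branch is $Q$, and we apply to it the procedure for $Q$.
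2. On the lower branch $(\xi_0,-r,\xi_2)$, split $\xi_0\in\{-1,y\}$ into $-r$ and $ry$.
3. If the time coordinate is now $-r$, split $\xi_2\in\{-1,b\}$ into $-r$ and $rb$. This gives $rO$ and $rQ$. If it is $ry$, split $\xi_2$ into $-r$ and $rb'$, which is possible because $b<b'$. This gives $rP$ and $r(y,-1,b')\in\mathcal Z$.

It remains to follow the mean of $\Phi$. Once $\xi_1=-r$, all later splittings take place in $[-r,\infty)$. By (2.1), they preserve the mean exactly.

When $\xi_1$ itself is split, another coordinate equals $-1$, so $\Phi$ is given by (2.1) with $1$ in place of $r$. That expression would be affine in $\xi_1$ if the positive part were dropped from the factor $1+\xi_1/a$. Dropping it matters only for $\xi_1=-r$ and $1<a<r$. There, both $|1-r/a|$ and the factor $1-1/a$ are at most $r-1$. The error is therefore $O((r-1)^3)$. ∎

Start from a point of $\mathcal S$. At stage $k=1,2,\dots$, apply Lemma 6, scaled by $k$ and with $r=(k+1)/k$, to the mass on $k\mathcal S$. Leave the mass on $\mathcal Z$ untouched.

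Let $p_k>0$ be the mass on $k\mathcal S$ at the start of stage $k$, and let $m_k$ be the mean of $\Phi$ at that time. Since $\Phi$ vanishes on $\mathcal Z$ and is homogeneous,
$$m_k\asymp k^\varepsilon p_k,\qquad |m_{k+1}-m_k|\le Ck^{-3}m_k .$$
Each $m_k$ is positive and $\sum k^{-3}<\infty$, so $m_k$ has a finite positive limit. Hence
$$p_k\asymp k^{-\varepsilon}.\tag{5.1}$$

Every segment used in a splitting lies in $\mathcal A_c$. Indeed, following upper branches from any vertex of the tree only increases coordinates, and it leads to a point of $k\mathcal S\cup\mathcal Z\subset\mathcal A_c$ for some $k$.

### 5.2. Realization

We say that $v$ has *type* $\xi$ on an open box if $v_t=-c\xi_0$ and $D^2v=\operatorname{diag}(\xi_1,\dots,\xi_n)$ there.

**Lemma 7.** *Let $v$ have type $\xi$ on a box $R$, and let $\xi=\theta\xi'+(1-\theta)\xi''$ be a splitting. For each $\delta>0$ there is $\varphi\in C_c^\infty(R)$, with $|\varphi|<\delta$, such that:*

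- *$\big(-(v+\varphi)_t/c,\ D^2(v+\varphi)\big)$ stays within distance $\delta$ of the segment $[\xi',\xi'']$;*
- *$v+\varphi$ has types $\xi'$ and $\xi''$ on finite unions of disjoint boxes, of measure at least $(1-\delta)\theta|R|$ and $(1-\delta)(1-\theta)|R|$ respectively.*

*Proof.* Let $i$ be the coordinate being split. Choose a smooth $1$-periodic function $h$ of mean zero, with values between $\xi_i'-\xi_i$ and $\xi_i''-\xi_i$. We arrange that $h$ equals these two numbers on intervals whose lengths are nearly $\theta$ and $1-\theta$. Choose $\chi\in C_c^\infty(R)$, $0\le\chi\le1$, equal to $1$ on a box that nearly fills $R$.

If $i\ge1$, put $\varphi=N^{-2}\chi H(Nx_i)$, where $H$ is periodic and $H''=h$. If $i=0$, put $\varphi=-cN^{-1}\chi H(Nt)$, where $H$ is periodic and $H'=h$. In either case the $i$-th entry changes by $\chi h$, and all other changes are $O(1/N)$. Take $N$ large. ∎

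*Proof of Theorem 1.* Take a polynomial on $Q_1$ whose type is the root of the tree, and a box $R\subset Q_{1/2}$. Apply Lemma 7 along the tree, starting in $R$. At depth $j$, use the tolerance $\delta_j=\delta2^{-j}$ in each of the finitely many boxes involved, where $\delta>0$ is small.

The resulting smooth functions $v_j$ converge uniformly to some $v\in C(\overline Q_1)$. Each perturbation is made inside a box where the preceding function has an exact type, so the errors in the derivatives do not accumulate. Since all segments lie in $\mathcal A_c$, for $\delta$ small enough we have
$$(v_j)_t-\mathcal M^-_{1,K}(D^2v_j)\ge-1\qquad\text{for all }j .$$
By stability of viscosity supersolutions, $u=v+t$ satisfies (1.1).

Boxes whose type lies in $\mathcal Z$ are never modified again. Since $p_j\to0$, the total mass that reaches $\mathcal Z$ at stage $k$ or later is $p_k$. The corresponding boxes have total measure at least
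$$|R|\,p_k\prod_j(1-\delta_j)\ge\gamma k^{-\varepsilon},$$
by (5.1). On each of them $u$ is a polynomial and $|D^2u|\ge\gamma_0k$. In addition, either $u_t\ge ck$ or $D^2u$ has an eigenvalue at most $-k$. In both cases $\Theta_u\ge k$.

This proves (ii), and (i) was proved in Section 4. In the plane, both statements are so far established for the pairs $(\varepsilon,K)=(\varepsilon,\mathcal K(\varepsilon))$. Together they determine $\varepsilon$ from $K$, so $\mathcal K$ is injective. It is also continuous and greater than $1$, and it tends to $1$ as $\varepsilon\to1$. As $\varepsilon\to0$,
$$S^2\sim\frac2{3\varepsilon},\qquad c\sim6S,\qquad \mathcal K(\varepsilon)\sim(6S)^{3/2}.$$
Hence $\mathcal K$ is a decreasing bijection from $(0,1)$ onto $(1,\infty)$, and every $K>1$ is covered. The same asymptotics give $\varepsilon\sim24K^{-4/3}$ as $K\to\infty$. ∎
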